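# Smith's equivalence for the graded Weyl algebra, by orienting a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. P. Smith proved that the category of graded modules over the first Weyl algebra is equivalent to the category of quasi-coherent sheaves on a stack, an affine line with isotropy $\mathbb Z/2$ at each integer. We give a short elementary proof by writing down the inverse of his functor. A graded module is a chain of vector spaces with maps in both directions. Each orientation of the chain defines a space of compatible sequences, and these spaces are the weight spaces of the corresponding sheaf. The proof uses neither Morita theory nor any structure theory of the rings involved.

## 1. Introduction

### The theorem

Let $k$ be a field of characteristic zero, and let
$$A=k\langle x,y\rangle/(xy-yx-1),\qquad \deg x=1,\quad \deg y=-1 .$$
Let $\Gamma$ be the group of finite subsets of $\mathbb Z$ under symmetric difference, which we write as $+$. Put
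$$R=k[z],\qquad f_j=z-j,\qquad C=R[x_j : j\in\mathbb Z]\big/\big(x_j^2-f_j : j\in\mathbb Z\big).$$
The commutative ring $C$ is $\Gamma$-graded, with $\deg z=\varnothing$ and $\deg x_j=\{j\}$. The grading is an action of the group scheme $G=\operatorname{Spec}k\Gamma$, which changes the signs of the square roots $x_j$. Let
$$\mathcal X=[\operatorname{Spec}C/G].$$
We write $\operatorname{Gr}A$ and $\operatorname{Gr}C$ for the categories of all graded right modules, with degree-preserving maps. We write the action of $C$ on the left.

**Theorem 1** (Smith [7, Theorem 5.14 and Corollary 5.15]). *There are $k$-linear equivalences*
$$\operatorname{Gr}A\;\simeq\;\operatorname{Gr}C\;\simeq\;\operatorname{Qcoh}\mathcal X .$$

### Previous proofs

The second equivalence is standard. Smith's proof of the first, which is the simplest I know in the literature, has four ingredients.

1. The homogeneous components of $A$ and $C$ are free of rank one over $k[z]$.
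2. A certain family of projective modules generates $\operatorname{Gr}C$. This is deduced from a study of the graded ideals and projective modules of $C$ [7, Lemma 5.1–Corollary 5.12].
3. The homomorphisms between these generators are identified with the components of $A$ by means of a bigraded bimodule.
4. Del Río's graded Morita theorem [7, Theorem 5.13] then gives the equivalence.

Smith gives a second proof in [7, §10]. It constructs $C$ from autoequivalences of $\operatorname{Gr}A$ found by Sierra [6], and again ends with del Río's theorem. Won [9] extended that method to generalized Weyl algebras defined by quadratic polynomials. Ferraro, Gaddis and Won [4] obtained a stack description for finitely generated simple $\mathbb Z$-graded domains of Gelfand–Kirillov dimension two with all components nonzero, over an algebraically closed field of characteristic zero.

### What is new

The contribution of this paper is the explicit inverse functor given by formulas (2) and (3) below, and the resulting proof. To my knowledge neither has appeared before. The construction makes ingredients 1, 3 and 4 unnecessary. Ingredient 2 becomes a statement about a single element of a module, proved in a few lines in §3.4. We use nothing about $A$ and $C$ except their defining relations, and the proof of $\operatorname{Gr}A\simeq\operatorname{Gr}C$ quotes no result from the literature.

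The argument also works for generalized Weyl algebras over an arbitrary commutative ring. Theorem 2 says exactly when the functor is an equivalence in that setting.

The sets $[n]$ and the functor $F$ below are Smith's, although he defines $F$ by a bimodule. The action of $k[z]$ on graded $A$-modules is Sierra's [6]. Viewing modules as chains is familiar from the theory of weight modules [3]. Viewing orientations as vertices of a cube is familiar from the theory of cube complexes [5].

## 2. Unwinding the definitions

### 2.1. Sheaves on $\mathcal X$ are graded $C$-modules

Like Smith, we use the standard fact that quasi-coherent sheaves on a quotient stack $[U/G]$ are the $G$-equivariant quasi-coherent sheaves on $U$ [8, Tag 06WT].

Let $(u_I)_{I\in\Gamma}$ be the standard basis of $k\Gamma$. An equivariant sheaf on $\operatorname{Spec}C$ is a $C$-module $N$ with a compatible coaction
$$N\to N\otimes_k k\Gamma,\qquad w\mapsto \sum_I p_I(w)\otimes u_I .$$
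The coaction axioms say that the $p_I$ are orthogonal idempotents with $\sum_I p_I(w)=w$. Thus a coaction is a grading $N=\bigoplus_I N_I$. Compatibility says that $C_IN_J\subseteq N_{I+J}$. Hence $\operatorname{Qcoh}\mathcal X\simeq\operatorname{Gr}C$.

By the presentation of $C$, a graded $C$-module is a family of $R$-modules $(N_I)_{I\in\Gamma}$ with $R$-linear maps $x_j:N_I\to N_{I+\{j\}}$ satisfying
$$x_ix_j=x_jx_i,\qquad x_j^2=f_j .$$

### 2.2. Graded $A$-modules are chains

Regard $\mathbb Z$ as a graph in which *edge $j$* joins the vertices $j-1$ and $j$. A *chain* is a diagram of $R$-modules and $R$-linear maps
$$\cdots\rightleftarrows V_{-1}\rightleftarrows V_0\rightleftarrows V_1\rightleftarrows\cdots$$
in which crossing edge $j$ and coming back is multiplication by $f_j$. That is, the maps $d_{ba}:V_a\to V_b$ satisfy
$$d_{ab}\,d_{ba}=f_j\qquad\text{whenever }\{a,b\}=\{j-1,j\}. \tag{1}$$
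A morphism of chains is a family of $R$-linear maps commuting with the $d_{ba}$.

Given $M\in\operatorname{Gr}A$, put $V_n=M_{-n}$. Let the leftward maps be the action of $x$ and the rightward maps the action of $y$. Let $z$ act on $V_n$ as right multiplication by
$$xy+n=yx+n+1 .$$
Then (1) holds. The maps commute with $z$, because $d_{ba}f_j=d_{ba}d_{ab}d_{ba}=f_jd_{ba}$. So $V$ is a chain.

Conversely, given a chain, let $x$ and $y$ act on the right by the leftward and rightward maps. Then $xy-yx$ acts on $V_n$ as $f_n-f_{n+1}=1$, so we obtain a graded $A$-module. These constructions are mutually inverse on objects and morphisms. We therefore identify $\operatorname{Gr}A$ with the category of chains.

## 3. Proof of Theorem 1

Define $[n]\in\Gamma$ for $n\in\mathbb Z$ by
$$[0]=\varnothing,\qquad [j]=[j-1]+\{j\}\quad(j\in\mathbb Z).$$
Thus $[n]=\{1,\dots,n\}$ for $n>0$, and $[n]=\{n+1,\dots,0\}$ for $n<0$. A graded $C$-module $N$ gives a chain $FN$ with
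$$(FN)_n=N_{[n]},$$
in which both maps across edge $j$ are multiplication by $x_j$. We construct a quasi-inverse $E$ of the functor $F$.

### 3.1. Orientations

Fix $I\in\Gamma$. Say that a vertex $n$ is *ahead of* edge $j$ if $j\in I+[n]$, and *behind* edge $j$ otherwise. As $n$ moves along the line, this condition changes exactly when $n$ crosses edge $j$. So the vertices on one side of the edge are behind it, and those on the other side are ahead of it.

Direct each edge from the side behind it to the side ahead of it. We call the result the *orientation $I$*. Two facts are immediate.

* **(a)** Replacing $I$ by $I+\{j\}$ reverses edge $j$ and no other edge.
* **(b)** In the orientation $[n]$, every edge points away from $n$.

### 3.2. The inverse functor

For a chain $V$ and $I\in\Gamma$, put
$$(EV)_I=\Big\{v\in\prod_{n\in\mathbb Z}V_n\;:\;v_b=d_{ba}v_a\text{ for every arrow }a\to b\text{ of the orientation }I\Big\}. \tag{2}$$
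For $v\in(EV)_I$ define, with reference to the orientation $I$,
$$(x_jv)_n=\begin{cases}v_n&\text{if $n$ is ahead of edge $j$,}\\ f_jv_n&\text{if $n$ is behind edge $j$.}\end{cases} \tag{3}$$

We check that $x_jv\in(EV)_{I+\{j\}}$, using (a). An edge other than $j$ keeps its direction, and the entries at its two ends are multiplied by the same scalar, so its equation still holds. If edge $j$ is $a\to b$ in the orientation $I$, then by (1),
$$d_{ab}(x_jv)_b=d_{ab}v_b=d_{ab}d_{ba}v_a=f_jv_a=(x_jv)_a .$$
This is the equation for the reversed edge.

Each vertex is behind edge $j$ in exactly one of the orientations $I$ and $I+\{j\}$, so $x_j^2=f_j$. For $i\ne j$, reversing edge $i$ does not change the scalars by which $x_j$ multiplies the entries, and vice versa, so $x_ix_j=x_jx_i$.

Therefore $EV=\bigoplus_I(EV)_I$ is a graded $C$-module. Applying morphisms entry by entry makes $E$ a functor.

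### 3.3. The isomorphism $FE\cong\mathrm{id}$

By (b), an element of $(EV)_{[n]}$ is obtained by choosing $v_n$ freely and propagating it outwards. Hence
$$\varepsilon_n:(EV)_{[n]}\to V_n,\qquad v\mapsto v_n,$$
is an isomorphism of $R$-modules.

Let $a,b$ be the ends of edge $j$, in either order, and let $v\in(EV)_{[a]}$. Then $b$ is ahead of edge $j$, so
$$\varepsilon_b(x_jv)=v_b=d_{ba}\,\varepsilon_a(v).$$
Thus $\varepsilon:FEV\to V$ is an isomorphism of chains, natural in $V$.

### 3.4. The isomorphism $\mathrm{id}\cong EF$

For $J\in\Gamma$ write $x_J=\prod_{j\in J}x_j$.

**Lemma.** *If $K$ is a graded $C$-module with $K_{[n]}=0$ for every $n\in\mathbb Z$, then $K=0$.*

*Proof.* Suppose $0\ne w\in K_I$. Choose a maximal ideal $\mathfrak m$ of $R$ containing the annihilator of $w$ in $R$. At most one $f_j$ lies in $\mathfrak m$, because $f_i-f_j=j-i$ is a unit for $i\neq j$. Choose a vertex $n$ behind that edge $j$, or any vertex $n$ if there is no such $j$. Then
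$$x_{I+[n]}^2=\prod_{i\in I+[n]}f_i\notin\mathfrak m .$$
So $x_{I+[n]}w$ is a nonzero element of $K_{[n]}$, a contradiction. $\square$

Let $N$ be a graded $C$-module. For $w\in N_I$ put
$$\eta(w)=\big(x_{I+[n]}\,w\big)_{n\in\mathbb Z}\in\prod_n N_{[n]} .$$
If edge $j$ is $a\to b$ in the orientation $I$, then $I+[b]$ is the disjoint union of $I+[a]$ and $\{j\}$. So $\eta(w)_b=x_j\,\eta(w)_a$, which shows that $\eta(w)\in(EFN)_I$.

The map $\eta$ is $R$-linear. It also commutes with each $x_j$: with $J=I+[n]$ we have
$$\eta(x_jw)_n=x_{J+\{j\}}\,x_jw=\begin{cases}x_Jw&\text{if }j\in J,\\ f_j\,x_Jw&\text{if }j\notin J,\end{cases}$$
and this is rule (3) applied to $\eta(w)$. Thus $\eta:N\to EFN$ is a homomorphism of graded $C$-modules, natural in $N$.

For $w\in N_{[n]}$ we have $\varepsilon_n(\eta(w))=w$. Since $\varepsilon_n$ is bijective, $\eta$ is bijective in every degree $[n]$. The kernel and cokernel of $\eta$ therefore vanish in those degrees, and by the Lemma they are zero.

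Hence $E$ and $F$ are mutually quasi-inverse. Together with §2, this proves Theorem 1. $\blacksquare$

**Example.** The orientation $\{2\}$ is
$$\cdots\leftarrow(-1)\leftarrow 0\to 1\leftarrow 2\to 3\to\cdots .$$
A compatible sequence is determined by its entries at the two sources, $0$ and $2$. So the $C$-module corresponding to a graded $A$-module $M$ has, in degree $\{2\}$, the component
$$\{(m,m')\in M_0\times M_{-2}: my=m'x\}.$$

## 4. The exact scope of the argument

This section is not needed for Theorem 1.

Let $R$ now be any commutative ring, $\sigma$ an automorphism of $R$, and $f\in R$. Bavula's generalized Weyl algebra $R(\sigma,f)$ [1] is the ring generated by $R$, $x$ and $y$ subject to
$$xr=\sigma(r)x,\qquad yr=\sigma^{-1}(r)y,\qquad xy=f,\qquad yx=\sigma^{-1}(f)\qquad(r\in R).$$
It is graded by $\deg R=0$, $\deg x=1$ and $\deg y=-1$. Put $f_j=\sigma^{-j}(f)$, and define $C$, chains and $F$ as before. The Weyl algebra is the case $R=k[z]$, $\sigma(z)=z+1$, $f=z$.

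**Theorem 2.** *The category $\operatorname{Gr}R(\sigma,f)$ is isomorphic to the category of chains. The functor*
$$F:\operatorname{Gr}C\to\operatorname{Gr}R(\sigma,f)$$
*is an equivalence if and only if $Rf_i+Rf_j=R$ for all $i\ne j$. In that case (2) and (3) define a quasi-inverse, and*
$$\operatorname{Gr}R(\sigma,f)\simeq\operatorname{Qcoh}\,[\operatorname{Spec}C/\operatorname{Spec}\mathbb Z\Gamma].$$

*Proof.* For a graded module $M$, let $r\in R$ act on $V_n=M_{-n}$ as right multiplication by $\sigma^n(r)$. The first two defining relations say exactly that $x$ and $y$ act $R$-linearly, and the last two say exactly that (1) holds. This proves the first assertion.

Suppose the $f_j$ are pairwise comaximal. The only property of these elements used in §3 is that a maximal ideal contains at most one of them. So §3 applies, and so does §2.1 with $\mathbb Z$ in place of $k$.

Conversely, suppose that a maximal ideal $\mathfrak m$ contains $f_i$ and $f_j$, with $i\neq j$. Consider the graded $C$-module
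$$K=C/(\mathfrak m,x_i,x_j)=(R/\mathfrak m)[x_l:l\ne i,j]\big/\big(x_l^2-f_l : l\neq i,j\big).$$
It is nonzero, because choosing square roots gives a ring homomorphism from it to an algebraic closure of $R/\mathfrak m$. It vanishes in every degree that meets $\{i,j\}$.

As $n$ runs through $\mathbb Z$, the set $[n]\cap\{i,j\}$ changes only twice. So one of the four subsets $T\subseteq\{i,j\}$ never occurs, and $[n]+T$ meets $\{i,j\}$ for every $n$. The shifted module $N$ defined by $N_I=K_{I+T}$ is then nonzero and satisfies $FN=0$. Hence $F$ is not an equivalence. $\blacksquare$

In particular, for the Weyl algebra over a commutative ring $k$, Smith's functor is an equivalence exactly when $k$ is a $\mathbb Q$-algebra.

Taking $f=z^2$ in place of $f=z$, over a field of characteristic zero, recovers Won's equivalence in the multiple-root case [9, Theorem 4.2]. The comaximality condition also holds for all the simple generalized Weyl algebras of [4], since there $\sigma$ has no finite orbit on closed points and no two distinct roots of $f$ share an orbit. These are the algebras to which [4] reduces, using the classification of Bell and Rogalski [2]. Theorem 2 gives a quotient stack for each of them, always with the same grading group $\Gamma$.
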